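\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Sym}{\mathrm{Sym}_d}
\newcommand{\err}{\mathrm{err}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\fr}[1]{\|#1\|_{F}}
\newcommand{\nuc}[1]{\|#1\|_{*}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
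\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Sample Complexity of Private Gaussian\\ Covariance Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the number of samples needed to estimate the covariance of a $d$-dimensional Gaussian under $(\eps,\delta)$-differential privacy. The result covers every Schatten norm, every dimension, every relative error $\alpha$ below a constant, every $\eps\le1$, and every $\delta$ with $\delta\sqrt{\log(e/\delta)}\le\eps$. For an unrestricted covariance, the spectral norm and $\delta\le\eps^2/(4\sqrt d)$, the answer is
\[
\Theta\Big(\frac{d}{\alpha^2}+\frac{d^{3/2}}{\alpha\eps}+\frac{\log(1/\delta)}{\eps}\Big).
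\]
Our lower bound strengthens those of Kamath, Mouzakis, and Singhal, of Narayanan, and of Portella and Harvey. It holds for constant success probability with no logarithmic loss, and it applies to all $\delta$. Our upper bound shows that the factor $\sqrt{\log(1/\delta)}$ of the Gaussian mechanism is unnecessary for Gaussian data. We also settle pure differential privacy for well-conditioned covariances, and find the optimal dependence on the failure probability for small spectral or Frobenius error.
\end{abstract}

\section{Introduction}

Estimating the covariance of a Gaussian is a basic problem in statistics under \emph{differential privacy} (DP)~\cite{DMNS06}. It is also a standard first step in other private procedures, which use the estimate to whiten the data.

Kamath, Mouzakis, and Singhal~\cite{KMS22} proved that $(\eps,\delta)$-DP estimation to Frobenius error $a=O(1)$ takes $\Omega(d^2/(a\eps))$ samples when $\delta$ is at most about $1/n$. They deduced a bound of $\Omega(d^{3/2}/(\alpha\eps))$ for spectral error $\alpha=O(1/\sqrt d)$. Narayanan~\cite{Nar23} extended the range to $a=O(\sqrt d)$ and $\alpha=O(1)$, for $\delta\le\eps^2/d^2$ and with a logarithmic loss. Portella and Harvey~\cite{PH24} obtained $\Omega(d^2/(a\eps))$ for root mean squared error $a\in[2^{-d},\sqrt d/15]$ and $\delta\le1/(3n\ln(en))$.

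These bounds do not determine the sample complexity. For spectral estimation of an unrestricted covariance, the best upper bound we know of, due to Brown, Hopkins, and Smith~\cite{BHS23}, is of order
\begin{equation}\label{eq:bhs}
\frac d{\alpha^2}+\frac{d^{3/2}\sqrt{\log(1/\delta)}}{\alpha\eps}+\frac{d\log(1/\delta)}{\eps}.
\end{equation}
For exponentially small $\delta$ the gap is polynomial in $d$. It is not evident which side should move, since for worst-case data a factor $\sqrt{\log(1/\delta)}$ is necessary even for one-way marginals~\cite{SU16}. At the other end, the lower bounds stop near $\delta=1/n$.

\subsection{Our Results}

We measure error in the normalized Schatten $p$-norm,
\[
\err_p(\widehat\Sigma,\Sigma):=d^{-1/p}\,\big\|\Sigma^{-1/2}\widehat\Sigma\,\Sigma^{-1/2}-I\big\|_{S_p},\qquad 1\le p\le\infty ,
\]
which is nondecreasing in $p$. Thus $\err_\infty$ is the relative spectral error, and $\sqrt d\,\err_2$ is the relative Frobenius (Mahalanobis) error. We treat the class $\cC_{\rm b}:=\{\Sigma: I\preceq\Sigma\preceq2I\}$ used in~\cite{KMS22}, and the class $\cC_{\rm u}$ of all positive definite matrices. Put
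\[
H:=\begin{cases}d^2\log(1/\alpha)&\text{for }\cC_{\rm b},\\ \infty&\text{for }\cC_{\rm u},\end{cases}
\qquad L:=\log\Big(1+\frac\eps\delta\Big),\qquad \tau:=\sqrt{\min\{d,\log(e/\delta)\}},
\]
with the convention $1/0=\infty$. Throughout, $\alpha_0>0$ is a small universal constant.

\begin{theorem}[Theorems~\ref{thm:lb} and~\ref{thm:ub} combined]\label{thm:main}
Let $\cC\in\{\cC_{\rm b},\cC_{\rm u}\}$, $d\ge1$, $p\in[1,\infty]$, $\alpha\in(0,\alpha_0]$, $\eps\in(0,1]$, and $0\le\tau\delta\le\eps$. Consider $(\eps,\delta)$-DP mechanisms that, for every $\Sigma\in\cC$, achieve $\err_p\le\alpha$ with probability at least $2/3$ from $n$ samples of $\cN(0,\Sigma)$. The least $n$ for which one exists is
\[
\Theta\left(\frac d{\alpha^2}+\min\Big\{\frac{d^{3/2}}{\alpha\eps},\ \frac{d}{\alpha^2\delta}\Big\}+\frac{\min\{H,L\}}{\eps}\right),
\]
where the implied constants are universal.
\end{theorem}

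The condition $\tau\delta\le\eps$ holds, for instance, whenever $\delta\le\eps^2$. The theorem shows that a small $\delta$ costs only an additive term, so both $\delta$-dependent factors in~\eqref{eq:bhs} can be removed. For example, with constant $\eps$ and $\alpha$, the optimal $O(d^{3/2})$ samples suffice even for $\delta=\exp(-d^{3/2})$. Taking $\delta=0$ gives the pure DP complexity over $\cC_{\rm b}$, namely $\Theta\big(d/\alpha^2+d^{3/2}/(\alpha\eps)+d^2\log(1/\alpha)/\eps\big)$.

The lower bound needs no condition on $\delta$. In the normalization of~\cite{KMS22} it reads as follows.

\begin{theorem}[Frobenius case of Theorem~\ref{thm:lb}]\label{thm:frob}
Let $a\le\alpha_0\sqrt d$, $\eps\in(0,1]$ and $\delta\in[0,1]$. An $(\eps,\delta)$-DP mechanism with relative Frobenius error at most $a$ with probability $2/3$ over $\cC_{\rm b}$ needs
\[
n=\Omega\left(\min\Big\{\frac{d^2}{a(\eps+\tau\delta)},\ \frac{d^2}{a^2\delta}\Big\}\right).
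\]
\end{theorem}

For $a\le1$, the bound $d^2/(a\eps)$ therefore persists up to $\delta=\eps/\tau$, however large $n$ and $d$ are. For larger $a$, it persists until it becomes cheaper to publish a random $\delta$ fraction of the data. When $\tau\delta>\eps$, our upper and lower bounds may differ by a factor $O(\tau)$, which we have not been able to close (Remark~\ref{rem:gap}).

Finally, \cite{KMS22} asked for tight bounds when the success probability is $1-\beta$. We answer this for covariance estimation.

\begin{theorem}[Informal version of Theorem~\ref{thm:hp}]
For small $\alpha$ and $\delta$, estimating an unrestricted covariance to relative spectral or Frobenius error $\alpha$ with probability $1-\beta$ adds exactly
$\Theta\big(\frac{\log(1/\beta)}{\alpha^2}+\frac{\log(1/(\beta+\delta))}{\alpha\eps}\big)$
to the order of the sample complexity.
\end{theorem}

Our mechanisms are not computationally efficient, unlike that of~\cite{BHS23}.

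\subsection{Our Techniques}

\textbf{Lower bound.} We use fingerprinting with a Gaussian prior that is cut off in \emph{spectral} norm. The prior has bounded support, so a constant-probability guarantee can be used at constant cost. The test matrix is also spectrally flat, so the correlation statistics have Gaussian tails over a long range. Earlier proofs for this problem bound the effect of $\delta$ one sample at a time. We bound the total contribution of all exceptional samples, uniformly over which samples they are.

\medskip\noindent\textbf{Coarse estimation.} The Gaussian mechanism pays $\sqrt{\log(1/\delta)}$ to control the tail of the privacy loss of a single sample. We never analyze a single sample. We start from a non-private randomized estimator whose output densities on all large subsets of an $m$-point dataset have common mass $e^{-O(m)}$. A max--min over subsets turns any such estimator into an $(O(1),e^{-m})$-DP mechanism (Lemma~\ref{lem:maxmin}). Subsampling then gives the desired $\eps$.

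\medskip\noindent\textbf{Refinement.} The max--min step can inflate probabilities by $e^{O(m)}$, which ruins spectral accuracy. However, only a few eigenvalues of the error become large. We remove them under pure DP by a sequence of corrections of decreasing rank, whose costs are summable. All corrections aim at the same empirical covariance, so the sampling error is paid once.

\subsection{Related Work}

Fingerprinting lower bounds go back to~\cite{BUV14,DSSUV15}. We use the score statistic, as do~\cite{KMS22,CWZ23,PH24}. Bounding the exceptional samples jointly, through the entropy of their selection, was done by Zare Moayedi, Yassaee, and Ebrahimi~\cite{ZYE26} for private Gaussian multi-sampling. They characterize that problem for all $\delta$ up to logarithmic factors, with a minimum of the same shape as ours. Our packing and coupling arguments follow~\cite{HT10,KV18,ASZ21}.

For Frobenius error $a\le1$, upper bounds with an additive $\log(1/\delta)/\eps$ were known up to other logarithmic factors~\cite{AAK21,HKMN23}. Those methods use $\Omega(d^2/\eps)$ samples. Optimal pure DP release of the covariance of a worst-case bounded dataset is a different problem, studied in~\cite{dN25,Set26}.

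Our non-private starting point is the Gaussian sampling mechanism of~\cite{AKTVZ23}, also used in~\cite{BHS23}. The max--min mechanism is related to reductions from privacy to robustness~\cite{HKMN23,AUZ23}, to the restricted exponential mechanism~\cite{BGSUZ21}, and to methods that evaluate a black-box statistic on subsets~\cite{FDY22,SS25}. The refinement adapts to eigenvalues the idea of repairing a few large errors~\cite{SU16,GKM21}, using select-and-update steps as in~\cite{HLM12}. Repeated private whitening is from~\cite{KLSU19}. Our confidence amplification is in the spirit of private selection~\cite{LT19}.

\section{Preliminaries}

\textbf{General Notation.} The letters $C,c$ denote positive universal constants that may change from line to line, and $u\lesssim v$ means $u\le Cv$. We write $\clip_B(z):=\max\{-B,\min\{z,B\}\}$. The empirical covariance of $x_1,\dots,x_n$ is $\frac1n\sum_ix_ix_i^\top$.

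\medskip\noindent\textbf{Linear Algebra Preliminaries.} $\Sym$ is the space of symmetric $d\times d$ matrices, with $\ip{A,B}=\tr(AB)$ and dimension $D:=d(d+1)/2$. Estimates lie in $\Sym$ without loss of generality. The spectral, Frobenius and nuclear norms are $\op\cdot$, $\fr\cdot$ and $\nuc\cdot$. For $E\in\Sym$ with eigenvalues $\lambda_i$, define
\begin{equation}\label{eq:phi}
\Phi_t(E):=\min\{\fr G:\op{E-G}\le t\}=\Big(\sum_i(|\lambda_i|-t)_+^2\Big)^{1/2}.
\end{equation}
The minimizer is the \emph{soft thresholding} of $E$ at $t$, which replaces $\lambda_i$ by $\mathrm{sign}(\lambda_i)(|\lambda_i|-t)_+$. Other standard facts are stated in the appendices.

\subsection{Privacy Preliminaries}

\begin{definition}[\cite{DMNS06}]
A mechanism $M$ is $(\eps,\delta)$-DP if $\PP[M(x)\in E]\le e^\eps\,\PP[M(x')\in E]+\delta$ for all events $E$ and all \emph{neighbors} $x,x'$, meaning datasets that differ in one entry. It is $\eps$-DP if $\delta=0$.
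\end{definition}

The definition implies $\E f(M(x))\le e^\eps\,\E f(M(x'))+\delta\theta$ for every $f$ with values in $[0,\theta]$. Privacy is preserved by post-processing, and pure DP parameters add under adaptive composition. Running $(\eps,\delta)$-DP mechanisms adaptively on disjoint batches is $(\eps,\delta)$-DP.

\begin{fact}\label{fact:dp}
\begin{enumerate}
\item (Group privacy.) If $M$ is $(\eps,\delta)$-DP and $x,x'$ differ in at most $k$ entries, then $\PP[M(x)\in E]\le e^{k\eps}\,\PP[M(x')\in E]+\delta(e^{k\eps}-1)/\eps$.
\item (Exponential mechanism~\cite{MT07}.) Given scores of sensitivity $s$ on a finite set $\cA$, there is an $\eps$-DP selection whose score is within $2s(\log|\cA|+w)/\eps$ of the maximum with probability at least $1-e^{-w}$.
\item (Subsampling~\cite{BBG18}.) Running an $(\eps_0,\delta_0)$-DP mechanism on a uniformly random $m$-subset of $n$ entries is $\big(\frac mn(e^{\eps_0}-1),\frac mn\delta_0\big)$-DP.
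\end{enumerate}
\end{fact}

We will twice build a mechanism from unnormalized weights.

\begin{lemma}\label{lem:norm}
Let $\nu_x$ be finite measures on $\cY$ with $\nu_x(E)\le e^\lambda\nu_{x'}(E)+\eta$ for all neighbors and all $E$. Extend each $\nu_x$ by giving a new symbol $\bot$ a fixed weight $\omega>0$ with $\omega(e^\lambda-1)\ge\eta$. Then sampling in proportion to $\nu_x$ is $(2\lambda,\eta/\omega)$-DP.
\end{lemma}
\begin{proof}
The total weights satisfy $\omega\le Z_x\le\omega+\eta+e^\lambda\nu_{x'}(\cY)\le e^\lambda Z_{x'}$, and symmetrically. The hypothesis still holds for events containing $\bot$. Hence $\nu_x(E)/Z_x\le e^{2\lambda}\nu_{x'}(E)/Z_{x'}+\eta/\omega$.
\end{proof}

\section{Lower Bounds for Private Covariance Estimation}

\begin{theorem}\label{thm:lb}
Let $\cC\in\{\cC_{\rm b},\cC_{\rm u}\}$, $\alpha\in(0,\alpha_0]$, $\eps\in(0,1]$ and $\delta\in[0,1]$. Let $M$ be $(\eps,\delta)$-DP, and suppose $\PP[\err_1(M(X),\Sigma)\le\alpha]\ge2/3$ for $X\sim\cN(0,\Sigma)^{\otimes n}$ and every $\Sigma\in\cC$. Then
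\[
n\gtrsim\frac d{\alpha^2}+\min\Big\{\frac{d^{3/2}}{\alpha(\eps+\tau\delta)},\ \frac d{\alpha^2\delta}\Big\}+\frac{\min\{H,L\}}\eps .
\]
\end{theorem}

The proof has three steps:
\begin{enumerate}
\item accuracy forces a large correlation with the samples (Lemma~\ref{lem:fing});
\item privacy limits this correlation (Lemma~\ref{lem:sound});
\item a packing argument gives the last term (Lemma~\ref{lem:pack}).
\end{enumerate}
Let $\cB:=\{A\in\Sym:\op A\le d^{-1/2}\}$, so that $\fr A\le1$ on $\cB$. For a mechanism $A$ with values in $\cB$ and independent inputs $\xi_i\sim\cN(0,I)$, define
\[
W_i:=\ip{A(\xi),\ \xi_i\xi_i^\top-I}.
\]
In this section $G$ is a standard Gaussian vector of $\Sym$, and $R\ge1$ is a universal constant with $\PP[\op G>R\sqrt d]\le1/200$ (Fact~\ref{fact:gauss}).

\subsection{The Fingerprinting Lemma}

\begin{lemma}\label{lem:fing}
Under the hypotheses of Theorem~\ref{thm:lb}, there is an $(\eps,\delta)$-DP mechanism with values in $\cB$, on $O(n)$ samples, for which $\E\sum_iW_i\ge c\,d^{3/2}/\alpha$.
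\end{lemma}
\begin{proof}
For $\Sigma\in\cC_{\rm b}$, the bound $\err_1\le\alpha$ implies $\nuc{M(X)-\Sigma}\le2\alpha d$. Run $M$ on a constant number of disjoint batches. Return an estimate within nuclear distance $4\alpha d$ of more than half of the estimates, if there is one. By Hoeffding's inequality, the result $\widehat\Sigma$ satisfies $\nuc{\widehat\Sigma-\Sigma}\le6\alpha d$ with probability $1-\beta_0$, for a constant $\beta_0$ of our choice.

Let $K$ be a large constant, and set
\[
\sigma:=K\alpha/\sqrt d,\qquad\Sigma_G:=\tfrac32I+\sigma G,\qquad\cK:=\{G\in\Sym:\op G\le2R\sqrt d\}.
\]
If $\alpha_0\le1/(4RK)$, then $\Sigma_G\in\cC_{\rm b}$ for $G\in\cK$. Draw the data from $\cN(0,\Sigma_G)$, and let $Y$ be a point of $\cK$ nearest in nuclear norm to $(\widehat\Sigma-\frac32I)/\sigma$. Put $g(G):=\E[Y\mid G]\in\cK$. Since $Y$ is bounded, $g$ is smooth near $\cK$.

For $G\in\cK$ we have $\nuc{Y-G}\le12d^{3/2}/K$ with probability $1-\beta_0$, and $\nuc{Y-G}\le4Rd^{3/2}$ always. Choosing $K$ and $\beta_0$ in terms of $R$, we get
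\[
|\ip{g(G)-G,G}|\le(24R/K+8R^2\beta_0)\,d^2\le D/8 .
\]
Define the cutoff $\chi(G):=\min\{1,(2-\op G/(R\sqrt d))_+\}$, which is supported on $\cK$. Since $\E\fr G^4\le3D^2$, Cauchy--Schwarz gives $\E[\chi\fr G^2]\ge(1-\sqrt{3/200})D\ge7D/8$. Therefore $\E[\chi\ip{g,G}]\ge3D/4$.

The field $\chi g$ is Lipschitz with compact support, so Gaussian integration by parts gives
\[
\E[\chi\ip{g,G}]=\E[\chi\dv g]+\E\ip{\nabla\chi,g}.
\]
The function $\chi$ is $1/(R\sqrt d)$-Lipschitz in spectral norm, so $|\ip{\nabla\chi,g}|\le2$ almost everywhere. Also $\nabla\chi=0$ when $\op G<R\sqrt d$. The last term is thus at most $1/100$, and some $G\in\cK$ has $\dv g(G)\ge D/2$.

Fix this $G$. Write $\Sigma=\Sigma_G$, $\xi_i=\Sigma^{-1/2}X_i$ and $A:=\Sigma^{-1/2}Y\Sigma^{-1/2}/(2Rd)$. Then $A\in\cB$, and $A$ is an $(\eps,\delta)$-DP function of $\xi$. The gradient of the log-likelihood in $G$ is $\frac\sigma2\sum_i\Sigma^{-1/2}(\xi_i\xi_i^\top-I)\Sigma^{-1/2}$. Differentiating under the integral gives $\dv g(G)=\sigma Rd\,\E\sum_iW_i$. Hence $\E\sum_iW_i\ge d^{3/2}/(4RK\alpha)$.
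\end{proof}

\subsection{Bounding the Correlation}

\begin{lemma}\label{lem:sound}
Let $\eps\le1$. Every $(\eps,\delta)$-DP mechanism on $n$ samples with values in $\cB$ satisfies
\[
\E\sum_iW_i\lesssim\min\big\{d\sqrt n,\ \ n(\eps+\tau\delta)+d\sqrt{n\delta}+d^{3/2}\big\}.
\]
\end{lemma}
\begin{proof}
The first bound follows from $\fr A\le1$ and $\E\fr{\sum_i(\xi_i\xi_i^\top-I)}^2=n(d^2+d)$.

For the second, let $A'$ be the output when $\xi_i$ is replaced by an independent copy, and put $W_i':=\ip{A',\xi_i\xi_i^\top-I}$. Since $A'$ is independent of $\xi_i$, we have $\E W_i'=0$ and $\E W_i'^2\le2$. Let $\theta\ge0$ be any function of $\xi_i$. Condition on all samples, and apply privacy to the positive and negative parts of $\clip_\theta(W_i)$. Using $e^\eps-1\le2\eps$ and $\E|W_i'|\le\sqrt2$, we obtain
\begin{equation}\label{eq:clip}
\E\,\clip_\theta(W_i)\le\E\,\clip_\theta(W_i')+3\eps+2\delta\,\E\theta .
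\end{equation}

Suppose first that $\tau=\sqrt d$. Take $\theta=(\|\xi_i\|^2+d)/\sqrt d$. Then clipping has no effect, and $\E W_i\le3\eps+4\delta\sqrt d$, which suffices.

Now suppose $\tau^2=\log(e/\delta)<d$. By Fact~\ref{fact:hw}, for fixed $A\in\cB$ and a fixed set $J$ of $k$ indices,
\begin{equation}\label{eq:hw}
\PP\Big[\Big|\sum_{i\in J}\ip{A,\xi_i\xi_i^\top-I}\Big|>C\big(\sqrt{ku}+u/\sqrt d\big)\Big]\le2e^{-u}.
\end{equation}
Taking $k=1$ and $u=2\tau^2$ gives a deterministic $\theta\lesssim\tau$ with $\PP[|W_i'|>\theta]\le\delta^2$. By Cauchy--Schwarz, $\E\,\clip_\theta(W_i')\le2\delta$. So~\eqref{eq:clip} yields $\E\,\clip_\theta(W_i)\lesssim\eps+\tau\delta$.

Let $J^*:=\{i:W_i>\theta\}$. Then $\sum_iW_i\le\sum_i\clip_\theta(W_i)+\sum_{i\in J^*}W_i$, and privacy gives $\E|J^*|\le n(e\delta^2+\delta)\le4n\delta$. It remains to bound the sum over $J^*$.

The ball $\cB$ has a $\frac12$-net of size at most $5^D\le e^{2d^2}$ in its own norm. The supremum of a linear functional over $\cB$ is at most twice its maximum over this net. There are at most $(en/k)^k$ sets of size $k$. Apply~\eqref{eq:hw} with $u=u_k+v$, where $u_k:=2d^2+k\log(e^2n/k)$, and take a union bound over the net and all nonempty sets. The total failure probability is at most $2e^{-v}$. Hence there is a random variable $v^*\ge0$ with $\E v^*\le2$ such that
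\[
\sum_{i\in J}\ip{A,\xi_i\xi_i^\top-I}\lesssim\sqrt{|J|\,(u_{|J|}+v^*)}+\frac{u_{|J|}+v^*}{\sqrt d}\qquad\text{for all }J\text{ and all }A\in\cB .
\]
The function $k\mapsto k\log(e^2n/k)$ is concave and increasing on $[0,n]$. Jensen's inequality therefore gives $U:=\E[u_{|J^*|}+v^*]\le4d^2+8n\delta\tau^2$. By Cauchy--Schwarz and $\tau\le\sqrt d$,
\[
\E\sum_{i\in J^*}W_i\lesssim\sqrt{n\delta\,U}+U/\sqrt d\lesssim d\sqrt{n\delta}+n\delta\tau+d^{3/2}.\qedhere
\]
\end{proof}

\subsection{From the Lemmas to Lower Bounds}

\begin{lemma}\label{lem:pack}
Under the hypotheses of Theorem~\ref{thm:lb}, $n\eps\gtrsim\min\{H,L\}$.
\end{lemma}
\begin{proof}
Suppose $N$ matrices of $\cC$ have pairwise disjoint sets of accurate outputs. On any fixed dataset, one of these sets has probability at most $1/N$. Group privacy gives $2/3\le e^{n\eps}/N+\delta(e^{n\eps}-1)/\eps$, so
\[
n\eps\ge\min\{\log(N/3),\ \log(1+\eps/(3\delta))\}\ge\min\{\log(N/3),\ L/3\}.
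\]
For $\cC_{\rm u}$, the trace separates the matrices $4^jI$, so $N$ can be arbitrarily large.

For $\cC_{\rm b}$, put $\gamma:=6R\sqrt\alpha$. Take a maximal $\gamma\sqrt D$-separated subset of $\{\op G\le R\sqrt d\}$ in Frobenius norm. By comparison with its volume, a ball of radius $\gamma\sqrt D$ has Gaussian measure at most $(\sqrt e\gamma)^D$. So the subset has size $N\ge\frac12(\sqrt e\gamma)^{-D}$, and $\log(N/3)\gtrsim H$ when $\alpha_0$ is small. Map it into $\cC_{\rm b}$ by $G\mapsto\frac32I+G/(2R\sqrt d)$. A difference $E$ of two distinct images has $\op E\le1$, so $\nuc E\ge\fr E^2\ge\gamma^2d/(8R^2)>4\alpha d$. The sets of accurate outputs are therefore disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Lemmas~\ref{lem:fing} and~\ref{lem:sound} give $d^{3/2}/\alpha\lesssim d\sqrt n$, which is the first term. For small $\alpha_0$, the term $d^{3/2}$ of Lemma~\ref{lem:sound} can be absorbed, so they also give
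\begin{equation}\label{eq:master}
d^{3/2}/\alpha\lesssim n(\eps+\tau\delta)+d\sqrt{n\delta}.
\end{equation}
This implies the second term. Lemma~\ref{lem:pack} gives the third.
\end{proof}

\begin{remark}
By~\eqref{eq:master}, $n\gtrsim d^{3/2}/(\alpha\eps)$ whenever $\delta\le c\,d/(\alpha n)$, and in particular whenever $\delta\le1/n$. By Markov's inequality, the same holds for worst-case root mean squared error. This recovers the minimax bounds of~\cite{KMS22,PH24}.
\end{remark}

\section{Matching Upper Bounds}

\begin{theorem}\label{thm:ub}
Let $\cC\in\{\cC_{\rm b},\cC_{\rm u}\}$, $\alpha\in(0,1/2]$, $\eps\in(0,1]$ and $\delta\in[0,1]$. There is an $(\eps,\delta)$-DP mechanism that achieves $\err_\infty\le\alpha$ with probability at least $2/3$ for every $\Sigma\in\cC$, using
\[
n\lesssim\frac d{\alpha^2}+\min\Big\{\frac{d^{3/2}}{\alpha\eps},\ \frac d{\alpha^2\delta}\Big\}+\frac{\min\{H,L\}}\eps .
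\]
\end{theorem}

The proof consists of:
\begin{enumerate}
\item a general way to privatize a randomized estimator (Lemma~\ref{lem:maxmin});
\item a coarse estimate, whose error is small in the sense of $\Phi_t$ (Proposition~\ref{prop:coarse});
\item a pure DP refinement from $\Phi_t$ to the spectral norm (Proposition~\ref{prop:refine});
\item repeated whitening, to reach high accuracy (Lemma~\ref{lem:halve}).
\end{enumerate}

\subsection{The Max--Min Mechanism}

Let $1\le k<m$, $\lambda\ge1$ and $\delta_0\in(0,1]$. For each $T\subseteq[m]$ of size $m-k$, let $f_T$ be a density on $\cY$ of total mass at most $1$ that depends on the dataset $x$ only through $(x_i)_{i\in T}$. Define
\[
F_j^x(y):=\max_{|S|=m-j}\ \min_{T\subseteq S,\ |T|=m-k}f_T(y)\quad(0\le j\le k),\qquad\nu_x(dy):=\sum_{j=0}^ke^{\lambda(k-j)}F^x_j(y)\,dy .
\]
The \emph{max--min mechanism} gives $\bot$ the weight $2^m/\delta_0$ and samples in proportion to $\nu_x$.

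\begin{lemma}\label{lem:maxmin}
The max--min mechanism is $(2\lambda,\delta_0)$-DP. On a dataset with $\zeta:=\int\min_Tf_T>0$, for every measurable $E\subseteq\cY$,
\[
\PP[\text{output}=\bot]\le\frac{2^me^{-\lambda k}}{\delta_0\,\zeta},\qquad\PP[\text{output}\in E]\le\frac{2^{m+1}}\zeta\,\max_T\int_Ef_T .
\]
\end{lemma}
\begin{proof}
Let $x,x'$ differ at index $i$, and let $j<k$. Given $S$ of size $m-j$, delete $i$ from $S$, or delete any element if $i\notin S$. The datasets agree on the remaining set, and the minimum is now over fewer sets $T$. Thus $F_j^x\le F_{j+1}^{x'}$. Summing over $j$,
\[
\nu_x(E)\le e^\lambda\nu_{x'}(E)+\int F_k^x\le e^\lambda\nu_{x'}(E)+2^m .
\]
Lemma~\ref{lem:norm} gives privacy. The term $j=0$ shows that the total weight is at least $e^{\lambda k}\zeta$. Both probability bounds follow, because $F_j^x\le\sum_Tf_T$ and $\sum_je^{-\lambda j}\le2$.
\end{proof}

\subsection{A Coarse Estimate}

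We first show that very unlikely deviations of a Wishart matrix are still small in the sense of $\Phi_t$.

\begin{lemma}\label{lem:wishart}
Let $W$ be the empirical covariance of $N\ge Cd$ standard Gaussian vectors. For $u\ge0$,
\[
\PP\Big[\op W\le2\ \text{ and }\ \Phi_{C\sqrt{d/N}}(W-I)>3u/\sqrt N\Big]\le e^{-u^2/2}.
\]
\end{lemma}
\begin{proof}
Write $W=\Gamma\Gamma^\top/N$, where $\Gamma$ is a $d\times N$ Gaussian matrix. By Fact~\ref{fact:gauss}, the set of $\Gamma_0$ with $\op{\Gamma_0\Gamma_0^\top/N-I}\le C\sqrt{d/N}\le1$ has measure at least $1/2$. By Fact~\ref{fact:iso}, except with probability $e^{-u^2/2}$, some such $\Gamma_0$ has $\fr{\Gamma-\Gamma_0}\le u$. If also $\op W\le2$, then $\fr{\Gamma\Gamma^\top-\Gamma_0\Gamma_0^\top}\le u(\op\Gamma+\op{\Gamma_0})\le3u\sqrt N$.
\end{proof}

\begin{proposition}\label{prop:coarse}
There are universal constants $C,C_1\ge1$ such that the following holds. Let $\eps,\delta\in(0,1]$, let $m\ge C(d^{3/2}+L)$ be an integer, and put
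\[
\rho:=C_1\sqrt{1+d^2/m},\qquad t:=\rho\sqrt{d/m}.
\]
There is an $(\eps,\delta)$-DP mechanism on $O(m/\eps)$ samples that, for every $\Sigma\succ0$, with probability at least $0.9$ outputs $y\succ0$ such that $\Sigma':=y^{-1/2}\Sigma y^{-1/2}$ satisfies
\[
I/3\preceq\Sigma'\preceq3I\qquad\text{and}\qquad\Phi_t(\Sigma'-I)\le\rho .
\]
\end{proposition}
\begin{proof}
Put $\delta_0:=\delta/(\eps+\delta)$, so that $\log(1/\delta_0)=L\le m$. It suffices to give a $(2\lambda,\delta_0)$-DP mechanism on $m$ samples, with $\lambda$ a universal constant. Indeed, running it on a random $m$-subset of $\lceil e^{2\lambda}m/\eps\rceil$ samples is $(\eps,\delta)$-DP by Fact~\ref{fact:dp}.

\emph{The mechanism.} Let $k:=\lfloor c_1m\rfloor$ for a small constant $c_1$. Put $s:=\sqrt{1+d^2/m}$ and $N:=\lceil m/s^2\rceil$. Note that $N\ge\frac12\min\{m,m^2/d^2\}\ge Cd/2$. Let $S_T$ be the empirical covariance of $(x_i)_{i\in T}$. Let $\bar f_T$ be the density of the empirical covariance of $N$ samples from $\cN(0,S_T)$, and set
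\[
f_T(y):=\bar f_T(y)\,\mathbf 1\{S_T/2\preceq y\preceq2S_T\}.
\]
If $S_T$ is singular, set $f_T:=0$. We run the max--min mechanism, which is private by Lemma~\ref{lem:maxmin}. It commutes with invertible linear maps of the data, and the eigenvalues of $\Sigma'$ are invariant under them. So we may assume $\Sigma=I$.

\emph{The data.} With probability at least $0.99$, every $T$ satisfies
\begin{equation}\label{eq:good}
\op{S_T-I}\le1/4\qquad\text{and}\qquad\fr{S_T-I}\lesssim s .
\end{equation}
The first bound fails for a given $T$ with probability at most $2e^{-cm}$ (Fact~\ref{fact:gauss}), and $\binom mk\le e^{cm/2}$ for small $c_1$. For the second, apply Lemma~\ref{lem:wishart} to $S_T$ with $u=2\sqrt m$, take a union bound over at most $2^m$ sets, and use $\fr E\le t'\sqrt d+\Phi_{t'}(E)$. We now fix a dataset satisfying~\eqref{eq:good}.

\emph{The overlap.} Let $q$ be the density of the empirical covariance of $N$ standard Gaussian vectors. Let $\sigma_i\in[3/4,5/4]$ be the eigenvalues of $S_T$. Data processing for the $\chi^2$ divergence, followed by a Gaussian integral, gives
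\[
\int\frac{q^2}{\bar f_T}\le\prod_{i=1}^d\Big(\frac{\sigma_i^2}{2\sigma_i-1}\Big)^{N/2}\le\exp\big(N\fr{S_T-I}^2\big)\le e^{C_2m}
\]
for a universal $C_2$. By Markov's inequality and a union bound, outside a set of $q$-measure $2^me^{-3m}\le1/4$ we have $\bar f_T\ge e^{-(C_2+3)m}q$ for all $T$. Moreover, $\op{y-I}\le1/4$ holds with $q$-probability at least $3/4$, and then $f_T(y)=\bar f_T(y)$ for all $T$. Hence
\[
\zeta\ge\tfrac12e^{-(C_2+3)m}.
\]
Choose the constant $\lambda$ so that $\lambda k\ge(C_2+6)m$. By Lemma~\ref{lem:maxmin}, the output is $\bot$ with probability at most $2^{m+1}e^{-2m}\le0.01$.

\emph{Accuracy.} Every $f_T$ is supported on $\{I/3\preceq y\preceq3I\}$. Under $\bar f_T$ we can write
\[
y-I=(S_T-I)+S_T^{1/2}(W-I)S_T^{1/2},
\]
where $W$ has density $q$, and $\op W\le2$ on the support of $f_T$. Apply Lemma~\ref{lem:wishart} with $u^2=2(C_2+5)m$. Here $u/\sqrt N\lesssim s$ and $\sqrt{d/N}\le s\sqrt{d/m}$. Together with~\eqref{eq:good}, this shows that for large $C_1$ the set $\{y:\Phi_{t/3}(y-I)>\rho/3\}$ has $f_T$-mass at most $e^{-(C_2+5)m}$. By Lemma~\ref{lem:maxmin}, the output lies in this set with probability at most $2^{m+2}e^{-2m}\le0.01$.

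Finally, $\Sigma'=y^{-1}$, and $|1/\mu-1|\le3|\mu-1|$ for $\mu\ge1/3$. So~\eqref{eq:phi} gives $\Phi_t(\Sigma'-I)\le3\Phi_{t/3}(y-I)\le\rho$.
\end{proof}

\subsection{Refinement by Low-Rank Corrections}

\begin{proposition}\label{prop:refine}
There is a universal $C_0$ such that the following holds. Let $0<t\le\min\{1,\rho\}$, $\eps\in(0,1]$, $\ell\ge1$, and
\[
n\ge C_0\,\frac{\ell d}{t^2}\Big(1+\frac{\rho(1+\rho)}\eps\Big).
\]
There is an $\eps$-DP mechanism on $n$ samples such that, whenever $I/3\preceq\Sigma\preceq3I$ and $\Phi_t(\Sigma-I)\le\rho$, its output satisfies $\op{\widehat\Sigma-\Sigma}\le6t$ with probability at least $1-e^{-\ell d}$.
\end{proposition}

We describe the mechanism and then analyze it in two lemmas. Let $J\ge0$ be the least integer with $2^{-J}\rho\le t$. Put $t_0:=2t$ and, for $j\ge1$,
\[
\rho_j:=2^{1-j}\rho,\qquad t_j:=t_{j-1}+t/j^2\le4t,\qquad r_j:=\lfloor j^4\rho_j^2/t^2\rfloor,\qquad B_j:=2j^2\rho+C_3j,
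\]
where $C_3$ is a large constant. Note that $r_j\ge1$ for $j\le J$. Let $\cA_j$ be a $1/(280j^2)$-net, in Frobenius norm, of
\[
\{A\in\Sym:\operatorname{rank}A\le r_j,\ \fr A\le1\},
\]
chosen as in Fact~\ref{fact:net}. For $A\in\cA_j$, define
\begin{gather*}
Z_A(x):=x^\top Ax-\tr A,\qquad\psi_{j,A}:=Z_A-\clip_{B_j}(Z_A),\\
h_j(A):=\frac1n\sum_{i=1}^n\clip_{B_j}(Z_A(X_i))+\E_{\xi\sim\cN(0,I)}\,\psi_{j,A}(\xi).
\end{gather*}

The mechanism starts from $Y_0:=0$. In round $j=1,\dots,J$, it selects $A_j\in\cA_j$ by the exponential mechanism with budget $\eps/(2j^2)$ and score
\[
\widehat u_j(A):=2h_j(A)-2\ip{A,Y_{j-1}}-2t_j\nuc A-\rho_j\fr A^2,
\]
and sets $Y_j:=Y_{j-1}+\rho_jA_j$. It outputs $\widehat\Sigma:=I+Y_J$. Given the earlier selections, the score has sensitivity $4B_j/n$. The budgets sum to less than $\eps$, so the mechanism is $\eps$-DP.

For the analysis, let $S$ be the empirical covariance and $\Delta:=S-I$. Put $\kappa:=\ell d/(nt^2)$ and $w_j:=\log|\cA_j|+\ell d+j+2$. For $j\le J$, Fact~\ref{fact:net} and the bound on $n$ give
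\begin{equation}\label{eq:w}
w_j/n\lesssim j^5\kappa\rho_j^2,\qquad\kappa\le1/C_0,\qquad\kappa\rho(1+\rho)/\eps\le1/C_0 .
\end{equation}

\begin{lemma}\label{lem:stat}
For $j\le J$, except with probability $2e^{-\ell d-j-2}$, every $A\in\cA_j$ satisfies $|h_j(A)-\ip{A,\Delta}|\le\rho_j/40$.
\end{lemma}
\begin{proof}
Fix $A$ and write $\psi=\psi_{j,A}$. Let $\E_v$ and $\PP_v$ refer to $\cN(0,\Sigma_v)$, where $\Sigma_v:=I+v(\Sigma-I)$ and $v\in[0,1]$. Then
\begin{equation}\label{eq:split}
h_j(A)-\ip{A,\Delta}=(\E_0\psi-\E_1\psi)+\Big(\E_1\psi-\frac1n\sum_i\psi(X_i)\Big).
\end{equation}
Let $P$ be the projection onto the range of $A$. Since $\Phi_t(\Sigma-I)\le\rho$,
\begin{equation}\label{eq:P}
\fr{P(\Sigma-I)P}\le\rho+t\sqrt{r_j}\le2j^2\rho .
\end{equation}
In particular $|\E_vZ_A|\le2j^2\rho$, so $|\psi|\le(|Z_A-\E_vZ_A|-C_3j)_+$. By Fact~\ref{fact:hw}, $\PP_v[|\psi|>z]\le Ce^{-cC_3j}e^{-cz}$ for $z\ge0$. Given a small constant $\eta\le1$, we can therefore choose $C_3$ so that
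\begin{equation}\label{eq:mom}
\E_v|\psi|^k\le\eta^2\,16^{-j}\,k!\,c^{-k}\qquad(k\ge1).
\end{equation}

The function $\psi$ depends only on $Px$. The score in $v$ of the law of $Px$ has variance at most $\frac92\fr{P(\Sigma-I)P}^2$, because $\Sigma_v\succeq I/3$. By Cauchy--Schwarz, \eqref{eq:P} and~\eqref{eq:mom},
\[
\Big|\frac{d}{dv}\E_v\psi\Big|\lesssim\eta\,4^{-j}j^2\rho\lesssim\eta\rho_j .
\]
So the first term of~\eqref{eq:split} is at most $\rho_j/80$ in absolute value when $\eta$ is small.

By Fact~\ref{fact:bern} and~\eqref{eq:w}, except with probability $2e^{-w_j}$, the second term has absolute value at most
\[
C\big(4^{-j}\sqrt{w_j/n}+w_j/n\big)\lesssim\rho_j\big(4^{-j}j^{5/2}\sqrt\kappa+2^{-j}j^5\kappa\rho\big).
\]
This is at most $\rho_j/80$ when $C_0$ is large. A union bound over $\cA_j$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:step}
Let $j\le J$. Suppose that $\Phi_{t_{j-1}}(\Delta-Y_{j-1})\le\rho_j$, that the conclusion of Lemma~\ref{lem:stat} holds, and that $\widehat u_j(A_j)\ge\max_{\cA_j}\widehat u_j-\rho_j/20$. Then $\Phi_{t_j}(\Delta-Y_j)\le\rho_{j+1}$.
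\end{lemma}
\begin{proof}
Let $E:=\Delta-Y_{j-1}$, and let $G$ be its soft thresholding at $t_j$. Then $\fr G\le\rho_j$. Each eigenvalue of $E$ with absolute value above $t_j$ contributes at least $t^2/j^4$ to $\Phi_{t_{j-1}}(E)^2$. Hence $\operatorname{rank}G\le r_j$. Define
\[
u(A):=2\ip{A,E}-2t_j\nuc A-\rho_j\fr A^2,\qquad A^*:=G/\rho_j .
\]
Since $\ip{G,E}=\fr G^2+t_j\nuc G$, we have $\rho_ju(A^*)=\fr G^2$. Since $\op{E-G}\le t_j$, every $A$ satisfies $\ip{A,G}\ge\ip{A,E}-t_j\nuc A$. Therefore
\begin{equation}\label{eq:regret}
\Phi_{t_j}(E-\rho_jA)^2\le\fr{G-\rho_jA}^2\le\fr G^2-\rho_ju(A)=\rho_j\big(u(A^*)-u(A)\big).
\end{equation}

Choose $A'\in\cA_j$ within $\gamma:=1/(280j^2)$ of $A^*$. The difference has rank at most $2r_j$, so $t_j\nuc{A'-A^*}\le4t\gamma\sqrt{2r_j}\le6j^2\gamma\rho_j$. Splitting $E=G+(E-G)$, we get
\[
|u(A')-u(A^*)|\le4\gamma\rho_j+4t_j\nuc{A'-A^*}\le28j^2\gamma\rho_j=\rho_j/10 .
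\]
Also $|\widehat u_j-u|\le\rho_j/20$ on $\cA_j$. Thus $u(A^*)-u(A_j)\le\rho_j(\frac1{10}+\frac2{20}+\frac1{20})=\rho_j/4$, and~\eqref{eq:regret} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
By Fact~\ref{fact:gauss}, $\op{S-\Sigma}\le t$ except with probability $2e^{-\ell d-2}$. In that case $\Phi_{t_0}(\Delta)\le\rho_1$. By Fact~\ref{fact:dp} and~\eqref{eq:w}, except with probability $e^{-\ell d-j-2}$, the score selected in round $j$ is below the maximum by at most
\[
\frac{16j^2B_jw_j}{n\eps}\lesssim j^92^{-j}\rho_j\,\frac{\kappa\rho(1+\rho)}\eps .
\]
This is at most $\rho_j/20$ when $C_0$ is large. All failure probabilities, including those of Lemma~\ref{lem:stat}, sum to less than $e^{-\ell d}$. Outside these events, Lemma~\ref{lem:step} and induction give $\Phi_{t_J}(\Delta-Y_J)\le2^{-J}\rho\le t$. Hence $\op{\widehat\Sigma-S}\le5t$ and $\op{\widehat\Sigma-\Sigma}\le6t$.
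\end{proof}

\subsection{Completing the Estimator}

For $y\succ0$, put $\rel(y):=\op{y^{-1/2}\Sigma y^{-1/2}-I}$. If $\rel(y)\le\alpha/2$, then $\err_\infty(y,\Sigma)\le\alpha$.

To \emph{refine} a public $y$, apply Proposition~\ref{prop:refine} to fresh samples multiplied by $y^{-1/2}$, whose covariance is $\Sigma':=y^{-1/2}\Sigma y^{-1/2}$. From its output $\widehat\Sigma'$, form $y^+:=y^{1/2}\widehat\Sigma'y^{1/2}$. If $\op{\widehat\Sigma'-\Sigma'}\le6t$ and $\widehat\Sigma'\succ0$, then
\begin{equation}\label{eq:rel}
\rel(y^+)\le6t/\lambda_{\min}(\widehat\Sigma').
\end{equation}
Whenever a stage returns $\bot$ or a matrix that is not positive definite, we continue with $I$ instead.

\begin{lemma}\label{lem:halve}
Suppose we are given $b\in(\alpha/2,1/3]$ and a public $y$ with $\rel(y)\le b$. An $\eps$-DP mechanism finds $y'$ with $\rel(y')\le\alpha/2$, with probability at least $0.9$, from
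\[
O\Big(\frac d{\alpha^2}+\frac{d^{3/2}}{\alpha\eps}+\frac{d^2\log(1/\alpha)}\eps\Big)
\]
samples. The last term can be dropped if $b\le1/\sqrt d$.
\end{lemma}
\begin{proof}
Let $K$ be the least integer with $2^{-K}b\le\alpha/2$, and put $b_k:=2^{1-k}b$. In round $k\le K$, refine the current estimate with
\[
t=b_k/24,\qquad\rho=b_k\sqrt d,\qquad\ell=\ell_k:=4+\tfrac2d\log(K-k+1).
\]
If $\rel\le b_k$ before the round, the hypotheses of Proposition~\ref{prop:refine} hold. On success $\widehat\Sigma'\succeq I/2$, so~\eqref{eq:rel} gives $\rel\le b_k/2$. The failure probabilities sum to at most $e^{-4}\pi^2/6<0.1$.

Round $k$ uses $O\big(\ell_k(d/b_k^2+d^{3/2}/(b_k\eps)+d^2/\eps)\big)$ samples. Since $b_k>2^{K-k}\alpha/2$, the first two terms sum to $O(d/\alpha^2+d^{3/2}/(\alpha\eps))$. The third sums to $O((d^2K+dK\log K)/\eps)$, where $K\lesssim\log(1/\alpha)$ and $K\log K\lesssim1/\alpha$. If $b\le1/\sqrt d$, the third term is at most the second in every round.
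\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We give three mechanisms. The cheapest applicable one meets the stated bound.

First, suppose $\delta>0$. Output the empirical covariance of $m=\lceil Cd/\alpha^2\rceil$ samples chosen at random from $\lceil m/\delta\rceil$. This is $(0,\delta)$-DP, and it is accurate by Fact~\ref{fact:gauss}. It uses $O(d/(\alpha^2\delta))$ samples.

Second, for $\cC_{\rm b}$, apply Lemma~\ref{lem:halve} with $y=\frac32I$ and $b=1/3$. This uses $O(d/\alpha^2+d^{3/2}/(\alpha\eps)+H/\eps)$ samples.

Third, suppose $\delta>0$ and let $\Sigma\succ0$ be arbitrary. Put $b:=\max\{\alpha/2,1/(3\sqrt d)\}$, and apply Proposition~\ref{prop:coarse} with $m=\lceil C(d^{3/2}/b+L)\rceil$. Since $1/\sqrt d\le3b$, a large enough $C$ gives
\[
t=C_1\sqrt{d/m+d^3/m^2}\le b/24 .
\]
Refine once with these $t,\rho$ and with $\ell=4$. Because $d\rho^2/t^2=m$ and $\rho\ge1$, this takes $O(m/\eps)$ samples. On success $\widehat\Sigma'\succeq I/4$, so~\eqref{eq:rel} gives $\rel\le b$. If $b=\alpha/2$, we are done. Otherwise $b\le1/\sqrt d$, and we finish with Lemma~\ref{lem:halve}. The stages use disjoint batches, so the whole mechanism is $(\eps,\delta)$-DP. It fails with probability at most $0.1+e^{-4}+0.1<1/3$, and uses $O(d/\alpha^2+d^{3/2}/(\alpha\eps)+L/\eps)$ samples.
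\end{proof}

Since $\err_1\le\err_p\le\err_\infty$, Theorems~\ref{thm:lb} and~\ref{thm:ub} imply Theorem~\ref{thm:main}.

\begin{remark}\label{rem:gap}
When $\tau\delta>\eps$, the sample complexity is determined within a factor $O(\tau)$. For $\delta\le\eps$, compare Theorems~\ref{thm:lb} and~\ref{thm:ub} directly. For $\delta>\eps$, apply Theorem~\ref{thm:ub} with parameters $(\delta/2,\delta/2)$, noting that such a mechanism is $(0,\delta)$-DP.
\end{remark}

\section{Estimation with High Probability}

In this section, the error of $y$ is the \emph{unnormalized} spectral or Frobenius norm of $\Sigma^{-1/2}y\Sigma^{-1/2}-I$. Put $V:=d$ for the spectral norm and $V:=d^2$ for the Frobenius norm.

\begin{theorem}\label{thm:hp}
Let $\alpha\in(0,\alpha_0]$, $\beta\in(0,1/3]$, $\eps\in(0,1]$ and $0<\delta\le\eps^2/(4\sqrt d)$. The number of samples needed by an $(\eps,\delta)$-DP mechanism to achieve error $\alpha$ with probability $1-\beta$ over $\cC_{\rm u}$ is
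\[
\Theta\left(\frac{V+\log(1/\beta)}{\alpha^2}+\frac{d\sqrt V+\log\frac1{\beta+\delta}}{\alpha\eps}+\frac{\log(1/\delta)}\eps\right).
\]
\end{theorem}
\begin{proof}
\emph{Lower bound.} Here $\tau\delta\le\delta\sqrt d\le\eps$ and $L\ge\frac12\log(1/\delta)$. So Theorem~\ref{thm:lb}, with $\alpha/\sqrt d$ in place of $\alpha$ in the Frobenius case, gives all terms that do not involve $\beta$.

The covariances $I$ and $I+4\alpha e_1e_1^\top$ have disjoint sets of accurate outputs. The corresponding Gaussians have KL divergence $O(\alpha^2)$ and total variation distance at most $6\alpha$. Fact~\ref{fact:tv} gives $4\beta\ge e^{-Cn\alpha^2}$. Next, couple the two datasets optimally, entry by entry. By Markov's inequality, they differ in at most $24\alpha n$ entries with probability at least $3/4$. Group privacy then gives
\[
\tfrac23-\tfrac14\le e^{24\alpha n\eps}(\beta+\delta/\eps)\le2e^{24\alpha n\eps}\sqrt{\beta+\delta}.
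\]
These two inequalities yield the remaining terms. The additive constants lost in taking logarithms are absorbed by $n\gtrsim1/\alpha^2+1/(\alpha\eps)$.

\emph{Upper bound.} Let $n$ be a large constant times the stated bound. Assuming only $\delta\le\eps$, we construct a $(4\eps,60\delta)$-DP mechanism with error $1100\alpha$. Rescaling the parameters then proves the theorem.

Let $\cE$ be the class of slabs $\{x:|\ip{v,x}|\le1\}$ in the spectral case, and the class of sets $\{x:x^\top Ax\le r\}$ in the Frobenius case. Its VC dimension is $O(V)$. Write $P_y:=\cN(0,y)$. The quantity $\sup_{E\in\cE}|P_y(E)-P_\Sigma(E)|$ is the largest total variation distance between one-dimensional marginals in the first case, and the total variation distance in the second. By Fact~\ref{fact:tv}, it lies between $\frac1{100}$ and $\frac32$ times the minimum of $1$ and the error of $y$. For $y\succ0$, define the score
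\[
q(y,x):=\sup_{E\in\cE}\big|\#\{i:x_i\in E\}-nP_y(E)\big|,
\]
which has sensitivity $1$. By Fact~\ref{fact:vc}, $q(\Sigma,X)\le\alpha n$ with probability $1-\beta/4$. On this event,
\begin{equation}\label{eq:score}
\text{error}\le\alpha\ \Longrightarrow\ q(y,X)\le3\alpha n,\qquad q(y,X)<10\alpha n\ \Longrightarrow\ \text{error}\le1100\alpha .
\end{equation}

Put $z:=\alpha n\eps\ge1$, $\omega:=e^{-10z}$ and $\delta':=\delta\omega/3$. Let $M$ be the $(\eps,\delta')$-DP mechanism of Theorem~\ref{thm:ub} with error $\alpha$. Using $\delta'$ in place of $\delta$ costs $O(z/\eps)=O(\alpha n)$ extra samples. This is at most $n/2$ for small $\alpha_0$, so $n$ samples suffice for $M$. Define
\[
\nu_x(dy):=e^{-\eps q(y,x)}\,\PP[M(x)\in dy].
\]
For neighbors, $\nu_x(E)\le e^{2\eps}\nu_{x'}(E)+\delta\omega$. By Lemma~\ref{lem:norm}, giving $\bot$ the weight $\omega$ and sampling from $\nu_x$ is $(4\eps,\delta)$-DP.

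Let $\cG$ be the set of datasets on which $M$ has error at most $\alpha$ with probability at least $1/3$. Then $\PP[X\in\cG]\ge1/2$. By Fact~\ref{fact:iso}, $X$ is within Hamming distance $\alpha n$ of $\cG$ with probability $1-\beta/4$. For such $X$, group privacy shows that $M(X)$ has error at most $\alpha$ with probability at least $e^{-z}/3-\delta'/\eps\ge e^{-z}/6$. If~\eqref{eq:score} also holds, the total weight of $\nu_X$ is at least $e^{-4z}/6$.

Call an output \emph{rejected} if it is $\bot$ or has $q(y,x)\ge10\alpha n$. Rejected outputs have total weight at most $2e^{-10z}$. So, for a set of datasets of probability at least $1-\beta/2$, the probability of rejection is at most $12e^{-6z}\le\max\{\beta/2,\delta\}$.

Finally, on every dataset whose rejection probability is at most $\delta$, condition the output on not being rejected. This step does not depend on $\Sigma$. It changes each output law by at most $\delta$ in total variation, so the result is $(4\eps,(2+e^4)\delta)$-DP. On the datasets above, rejection now has probability at most $\beta/2$. By~\eqref{eq:score}, the error is at most $1100\alpha$ with probability at least $1-\beta$.
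\end{proof}

\section{Conclusions and Open Problems}

We have found the sample complexity of private Gaussian covariance estimation up to constants, in all Schatten norms, whenever $\tau\delta\le\eps$. For larger $\delta$, a gap of at most $O(\sqrt{\log(e/\delta)})$ remains, and we do not know which side is tight.

The main open question is computational. Our mechanisms search over exponentially many subsets and net points. Can a polynomial-time mechanism achieve spectral accuracy with $O(d^{3/2})$ samples and a purely additive dependence on $\log(1/\delta)$? It would also be interesting to treat $\eps>1$, and to apply the max--min mechanism to other problems where the Gaussian mechanism is the best known method.

\appendix

\section{Facts from Linear Algebra and Geometry}

\begin{fact}\label{fact:net}
The unit ball of an $N$-dimensional normed space has a $\gamma$-net of size at most $(1+2/\gamma)^N$ in that norm. For $\gamma\le1$ and $r\ge1$, the set $\{A\in\Sym:\operatorname{rank}A\le r,\ \fr A\le1\}$ has a Frobenius $\gamma$-net, consisting of its own elements, of size at most $(9/\gamma)^{2rd}$.
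\end{fact}
\begin{proof}
The first claim is the usual volume bound. For the second, write $A=UV^\top$ with $d\times r$ matrices satisfying $\op U\le1$ and $\fr V\le1$. Products of points from $\gamma/4$-nets of these two balls cover the set at radius $\gamma/2$. Replace each product by a point of the set within distance $\gamma/2$, and discard it if there is none.
\end{proof}

\section{Facts from Probability and Statistics}

\begin{fact}[\cite{Ver18}]\label{fact:gauss}
Let $W$ be the empirical covariance of $N\ge d$ samples of $\cN(0,I)$. For $0\le u\le N$, we have $\PP[\op{W-I}>C\sqrt{(d+u)/N}]\le2e^{-u}$. A standard Gaussian vector $G$ of $\Sym$ satisfies $\E\op G\le C\sqrt d$.
\end{fact}

\begin{fact}[Hanson--Wright, see~\cite{Ver18}]\label{fact:hw}
For a standard Gaussian vector $\xi$, a symmetric matrix $A$ and $u\ge0$, we have $\PP[|\xi^\top A\xi-\tr A|>C(\sqrt u\,\fr A+u\op A)]\le2e^{-u}$. Also $\operatorname{Var}(\xi^\top A\xi)=2\fr A^2$.
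\end{fact}

\begin{fact}[Bernstein, see~\cite{BLM13}]\label{fact:bern}
Let $\psi_1,\dots,\psi_n$ be i.i.d.\ with $\E|\psi_1|^k\le k!\,v\,b^{k-2}$ for all integers $k\ge2$. Then $|\frac1n\sum_i\psi_i-\E\psi_1|\le C(\sqrt{vw/n}+bw/n)$ except with probability $2e^{-w}$.
\end{fact}

\begin{fact}[Concentration of measure, see~\cite{BLM13}]\label{fact:iso}
Let $\cG$ have probability at least $1/2$. Under a standard Gaussian measure, the Euclidean distance to $\cG$ exceeds $u$ with probability at most $e^{-u^2/2}$. Under a product measure with $n$ factors, the Hamming distance to $\cG$ exceeds $u$ with probability at most $2e^{-u^2/(2n)}$.
\end{fact}

\begin{fact}[VC inequality, see~\cite{BLM13,Ver18}]\label{fact:vc}
Let $\cE$ have VC dimension at most $V\ge1$, and let $X\sim P^{\otimes n}$. Except with probability $e^{-u}$, we have $\sup_{E\in\cE}|\#\{i:X_i\in E\}-nP(E)|\le C\sqrt{n(V+u)}$.
\end{fact}

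\begin{fact}\label{fact:tv}
For positive definite $y$ and $\Sigma$, the total variation distance between $\cN(0,y)$ and $\cN(0,\Sigma)$ lies between $\frac1{100}$ and $\frac32$ times $\min\{1,\fr{\Sigma^{-1/2}y\Sigma^{-1/2}-I}\}$~\cite[Theorem 1.1]{DMR18}. For probability measures $P,Q$ and any event $E$, we have $P(E)+Q(E^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ (Bretagnolle--Huber, see~\cite{Tsy09}).
\end{fact}

\end{document}
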